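\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\AJ}{\operatorname{AJ}}

\begin{document}

\title[Curve summands of theta divisors]{Curve summands of theta divisors: a short proof of Schreieder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the following theorem of Schreieder: if the theta divisor of an indecomposable principally polarized abelian variety of dimension $g$ is the sum of a curve $C$ and a $(g-2)$-fold $Y$, then $C$ is smooth, the abelian variety is its Jacobian, and $Y$ is $W_{g-2}(C)$ up to translation. The proof uses neither Ein--Lazarsfeld's theorem on the singularities of theta divisors nor any other characterization of Jacobians.
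\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of Schreieder's solution \cite{schreieder} of the Schottky problem, which recognizes Jacobians among complex ppavs (principally polarized abelian varieties) by a decomposition of the theta divisor. Only textbook results are used.

\subsection{Curve summands and Jacobians}
For a smooth projective curve $C$ of genus $g\geq 2$ with a base point, let $W_k(C)\subseteq J(C)$ be the sum of $k$ copies of the Abel--Jacobi image of $C$, with $W_0(C)=\{0\}$. By Riemann's Theorem \cite[p.\ 27]{acgh}, $W_{g-1}(C)=W_1(C)+W_{g-2}(C)$ is a theta divisor $\Theta_C$ for the canonical polarization of $J(C)$. Schreieder \cite[Thm.\ 1]{schreieder} showed that a curve splits off from an irreducible theta divisor in no other way.

\begin{theorem}[Schreieder]\label{thm:main}
Let $(A,\Theta)$ be an indecomposable ppav of dimension $g$, and let $C,Y\subseteq A$ be subvarieties of dimensions $1$ and $g-2$ with
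\[
\Theta=C+Y.
\]
Then the curve $C$ is smooth, and $(A,\Theta)$ is isomorphic to $(J(C),\Theta_C)$ in such a way that $C$ corresponds to a translate of $W_1(C)$ and $Y$ to a translate of $W_{g-2}(C)$.
\end{theorem}

This theorem determines the theta divisors which are dominated by a product of curves \cite[Cor.\ 3]{schreieder}. Grushevsky and Shatsila \cite{gs} recently used it to prove the $\Gamma_{00}$ conjecture. If $A$ is already known to be a Jacobian, Kr\"amer \cite{kraemer} has classified the summands of $\Theta$ of all dimensions.

The only earlier proof of Theorem \ref{thm:main} that we know of is the original one. It starts from Ein--Lazarsfeld's theorem \cite{el} that $\Theta$ is normal with rational singularities. Welters' method \cite{welters}, the Fourier--Mukai transform and the theory of non-degenerate subvarieties then describe the intersections of translates of $\Theta$ along $C$. Next, a transversality analysis computes the degree of $C\times Y\to\Theta$, and Matsusaka--Hoyt's criterion \cite{hoyt,matsusaka} applies. The degree computation can be traded for Gunning's trisecant criterion, see \cite[Rem.\ 11]{schreieder}. The proof below needs none of these ingredients.

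\subsection{Method of proof}
Assume $\Theta=-\Theta$. As in \cite{schreieder}, we consider the intersection of $\Theta+c$ and $\Theta+c'$ for general $c,c'\in C$. It has two evident components, $-Y$ and $Y+c+c'$, and one has to control the others. Our first observation is that integrality does this: the Pontryagin product $2[C]\ast[Y]$ is an integer multiple of $[C]\ast[\Theta]^2$, which leaves no room for a further component that moves under translation by $C$. The only input is that a resolution of $\Theta$ has irregularity $g$, and this follows from a short computation with the Gauss map.

Our second observation is that the theorem can now be read off from the points $c_1(a),\dots,c_d(a)$ in which $C$ meets a general translate $\Theta+a$. The differentials of the maps $c_i$ are projectors which annihilate each other. This forces $d=g$ and
\[
a=c_1(a)+\dots+c_g(a)+\text{constant}.
\]
This is Jacobi inversion, and it identifies $A$, $C$, $Y$ and $\Theta$ at once.

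Several devices come from earlier work. The reducibility of such intersections on a Jacobian is due to Weil \cite{weil}. Discarding translation invariant components by a Pontryagin product with $[C]$ is taken from \cite[Sec.\ 4]{schreieder}, and factoring Pontryagin products through a resolution of $\Theta$ from \cite[Sec.\ 3]{schreieder2}. The map $a\mapsto\sum c_i(a)$ is the classical one behind the Matsusaka--Ran criterion \cite{matsusaka,ran}. Sums of projectors were used in this context by Ran \cite{ran}, and again in \cite{schreieder2}.

\subsection{Conventions}
The ground field is $\C$. Varieties are reduced and irreducible, and subvarieties are closed. For $Z\subseteq A$ and $a\in A$ we put $Z_a:=Z+a$. Tangent spaces of subvarieties of $A$ are viewed inside $T_{A,0}$.

Throughout, $(A,\Theta)$ is an indecomposable ppav of dimension $g\geq2$. We use the following standard facts \cite[Ch.\ 4]{bl}. The divisor $\Theta$ is reduced and irreducible, it has a symmetric translate, and $\Theta_a\neq\Theta_b$ for $a\neq b$. Its Gauss map $\Theta\dashrightarrow\CP^{g-1}$, $x\mapsto T_{\Theta,x}$, is dominant \cite[Prop.\ 4.4.2]{bl}.

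\section{One-forms on the theta divisor}

Let $f:X\to\Theta$ be a projective resolution of singularities, and let $j:X\to A$ be the induced morphism. The following lemma is known as a consequence of Ein--Lazarsfeld's theorem, see \cite[Lem.\ 7]{schreieder}. We prove it directly.

\begin{lemma}\label{lem:H1}
The pullback $j^\ast:H^1(A,\Q)\to H^1(X,\Q)$ is surjective.
\end{lemma}

\begin{proof}
By the Hodge decomposition, it is enough to show that every holomorphic one-form on $X$ comes from $A$.

Put $n:=g-1$ and choose linear coordinates $z_1,\dots,z_g$ on $T_{A,0}$. Since the Gauss map is dominant, $dz_1,\dots,dz_n$ pull back to a $\C(X)$-basis of the rational one-forms on $X$, and on $X$ we have
\[
dz_g=p_1dz_1+\dots+p_ndz_n
\]
with algebraically independent functions $p_1,\dots,p_n\in\C(X)$. Let $\sigma:=dz_1\wedge\dots\wedge dz_n$. Up to sign, the linearly independent forms
\begin{equation}\label{eq:basis}
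\sigma,\ p_1\sigma,\ \dots,\ p_n\sigma
\end{equation}
are the $n$-fold wedge products of $dz_1,\dots,dz_g$, so they are holomorphic on $X$.

As for any reduced divisor in a smooth variety, normal or not, there is an inclusion $f_\ast\omega_X\subseteq\omega_\Theta$, see e.g.\ \cite[Prop.\ 9.3.48]{lazarsfeld}. The adjunction sequence
\[
0\longrightarrow\OO_A\longrightarrow\OO_A(\Theta)\longrightarrow\omega_\Theta\longrightarrow0
\]
and $h^0(\OO_A(\Theta))=1$ therefore give $h^0(\omega_X)\leq h^0(\omega_\Theta)\leq h^1(\OO_A)=g$. Hence (\ref{eq:basis}) is a basis of $H^0(X,\omega_X)$.

Now let $\eta=\eta_1dz_1+\dots+\eta_ndz_n$ be a holomorphic one-form on $X$. Its wedge product with any $n-1$ of the forms $dz_1,\dots,dz_g$ lies in the span of (\ref{eq:basis}). This says that all the functions
\[
\eta_i\qquad\text{and}\qquad\eta_ip_k-\eta_kp_i
\]
are polynomials of degree at most one in $p_1,\dots,p_n$. Subtracting from $\eta$ a constant linear combination of $dz_1,\dots,dz_n$, we may assume that the $\eta_i$ are homogeneous linear. Then $\eta_ip_k-\eta_kp_i$ is homogeneous quadratic, and so it vanishes. Thus $\eta_i=bp_i$ for a single constant $b\in\C$, that is, $\eta=b\,dz_g$.
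\end{proof}

\section{An integrality property of the summands}

Let $H:=H_1(A,\Q)$. The rational cohomology ring of $A$ is $\Lambda^\bullet H^\vee$, and its rational homology with the Pontryagin product $\ast$ is $\Lambda^\bullet H$. We identify homology and cohomology by Poincar\'e duality. The Pontryagin product with $v\in H$ then becomes the contraction $\iota_v$, up to a sign depending only on the degree. The class $\theta:=[\Theta]$ is a unimodular alternating form on $H_1(A,\Z)$.

\begin{lemma}\label{lem:integral}
Let $\Theta=C+Y$ be as in Theorem \ref{thm:main}. Then there is an integer $\lambda$ with
\[
2\cdot[C]\ast[Y]=\lambda\cdot[C]\ast\theta^2.
\]
\end{lemma}

\begin{proof}
Let $\nu:N\to C\subseteq A$ be the normalization, and put $H':=\nu_\ast H_1(N,\Q)\subseteq H$. As $\nu$ factors through $J(N)$, we have $[C]\in\Lambda^2H'$, and in particular $H'\neq0$. It therefore suffices to find $\lambda\in\Z$ with
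\begin{equation}\label{eq:contraction}
\iota_v[Y]=\lambda\cdot\iota_v\bigl(\tfrac12\theta^2\bigr)\qquad\text{for all }v\in H'.
\end{equation}

\textbf{Step 1.} For $v\in H'$, we have $\iota_v[Y]\in\theta\wedge H^\vee$.

The addition map $\mu:N\times Y\to A$ has image $\Theta$, so it lifts to a rational map to $X$. The closure $\Gamma$ of the graph of this lift comes with a birational morphism $r:\Gamma\to N\times Y$ and a morphism $h:\Gamma\to X$ such that $\mu\circ r=j\circ h$. Write $v=\nu_\ast(\alpha\cap[N])$ with $\alpha\in H^1(N,\Q)$. By the projection formula,
\[
v\ast[Y]=\mu_\ast\bigl(\pr_1^\ast\alpha\cap[N\times Y]\bigr)=j_\ast h_\ast\bigl(r^\ast\pr_1^\ast\alpha\cap[\Gamma]\bigr),
\]
which lies in $j_\ast H_{2g-3}(X,\Q)$. By Poincar\'e duality on $X$ and Lemma \ref{lem:H1}, every class in $H_{2g-3}(X,\Q)$ is of the form $j^\ast\xi\cap[X]$ with $\xi\in H^\vee$. Its pushforward to $A$ is $\theta\wedge\xi$, which proves step 1.

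\textbf{Step 2.} Equation (\ref{eq:contraction}) holds for some $\lambda\in\Q$.

By step 1, there is a linear map $\ell:H'\to H^\vee$ with $\iota_v[Y]=\theta\wedge\ell(v)$. Contracting with $v$ a second time gives
\[
0=\iota_v\theta\wedge\ell(v)+\bigl(\iota_v\ell(v)\bigr)\cdot\theta.
\]
The first summand is a two-form of rank at most two, whereas $\theta$ has rank $2g\geq4$. So both summands vanish, and $\ell(v)$ is a multiple of $\iota_v\theta$ for every $v\in H'$. Since $\ell$ is linear and $v\mapsto\iota_v\theta$ is linear and injective, the factor $\lambda$ does not depend on $v$. Hence $\iota_v[Y]=\lambda\cdot\theta\wedge\iota_v\theta$, which is (\ref{eq:contraction}).

\textbf{Step 3.} The number $\lambda$ is an integer.

Choose a primitive vector $v$ of $H_1(A,\Z)$ in $H'$, and extend it to a symplectic basis $v,w,v',w',\dots$ with $\theta(v,w)=\theta(v',w')=1$. Evaluating (\ref{eq:contraction}) on $(w,v',w')$ gives $\lambda=[Y](v,w,v',w')$. This is an integer, because $[Y]\in H^4(A,\Z)$.
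\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\Theta=C+Y$ be as in Theorem \ref{thm:main}. Translating $\Theta$, $C$ and $Y$, we arrange that $\Theta=-\Theta$ and $0\in C$. Lemma \ref{lem:integral} yields the following weak form of Weil's reducibility.

\begin{proposition}\label{prop:weil}
Let $c,c'\in C$ be distinct points with $Y_{c+c'}\not\subseteq\Theta$. Then, as sets,
\[
\Theta_c\cap\Theta_{c'}\subseteq Y_{c+c'}\cup\Theta.
\]
\end{proposition}

\begin{proof}
For a codimension two cycle $Z$ on $A$, consider the intersection number
\[
\delta(Z):=\bigl([C]\ast[Z]\bigr)\cdot\theta^{g-1}.
\]
If $Z$ is a subvariety, then either $C+Z$ is a divisor and $\delta(Z)>0$, or $C+Z=Z$ and $\delta(Z)=0$. In particular, $\delta(Y)>0$.

Since $\Theta=C+Y=-C-Y$, the intersection $\Theta_c\cap\Theta_{c'}$ contains $Y_{c+c'}$ and $-Y$. These two subvarieties are distinct, because $-Y\subseteq\Theta$, and both have class $[Y]$. Subtracting them from the intersection cycle $\Theta_c\cdot\Theta_{c'}$ leaves an effective cycle $R$, possibly zero, with $\theta^2=2[Y]+[R]$. By Lemma \ref{lem:integral},
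\[
2\delta(Y)=\lambda\cdot\bigl(2\delta(Y)+\delta(R)\bigr)
\]
for an integer $\lambda$. As $\delta(Y)>0$ and $\delta(R)\geq0$, this forces $\delta(R)=0$. Every component $Z$ of $R$ therefore satisfies $Z_c\subseteq C+Z=Z\subseteq\Theta_c$, and so $Z\subseteq\Theta$. Since also $-Y\subseteq\Theta$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ample divisor $\Theta$ meets every curve $a-C$. Hence the addition map
\[
\pi:\Theta\times C\longrightarrow A
\]
is surjective, and so it is generically finite of some degree $d\geq1$.

In particular $Y+C+C=A$, so the pairs $(c,c')$ with $Y_{c+c'}\subseteq\Theta$ form a closed subset $S\subseteq C\times C$ of dimension at most one. The union of the sets $\Theta_c\cap\Theta_{c'}$ with $(c,c')\in S$ and $c\neq c'$ thus has dimension at most $g-1$. Choose a small open ball $B\subseteq A$ which is disjoint from this union and from $\Theta$, and over which $\pi$ is an unramified covering of manifolds. Its $d$ sheets are given by holomorphic maps
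\[
B\longrightarrow\Theta\times C,\qquad a\longmapsto\bigl(a-c_i(a),\,c_i(a)\bigr),\qquad i=1,\dots,d.
\]
For $a\in B$, the curve $C$ meets $\Theta_a=a-\Theta$ transversely in the $d$ distinct smooth points $c_i=c_i(a)$. Since $a\in\Theta_{c_i}\cap\Theta_{c_k}$, Proposition \ref{prop:weil} and the choice of $B$ give
\begin{equation}\label{eq:inY}
a-c_i-c_k\in Y\qquad\text{for all }i\neq k.
\end{equation}

Let $\nu:N\to C\subseteq A$ be the normalization, and choose a base point $o\in N$ with $\nu(o)=0$. Let $\AJ:N\to J(N)$ be the corresponding Abel--Jacobi map, and let $\psi:J(N)\to A$ be the homomorphism with $\psi\circ\AJ=\nu$. In the other direction we have the morphism
\[
\varphi:A\longrightarrow J(N),\qquad a\longmapsto\nu^\ast\OO_A(\Theta_a)\otimes\OO_N(-d\cdot o).
\]
Regarding smooth points of $C$ as points of $N$, we have for $a\in B$
\begin{equation}\label{eq:phi}
\varphi(a)=\AJ(c_1)+\dots+\AJ(c_d)\qquad\text{and}\qquad\psi(\varphi(a))=c_1+\dots+c_d.
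\end{equation}

\textbf{Step 1.} We have $d=g$, and $\psi\circ\varphi$ is a translation.

Let $P_i$ be the differential of $c_i:B\to A$ at $a$, viewed as an endomorphism of $T_{A,0}$. The differential of $\pi$ is vector addition, so $P_i$ is the projector onto the second summand of
\[
T_{A,0}=T_{\Theta,a-c_i}\oplus T_{C,c_i}.
\]
Let $k\neq i$ and $y:=a-c_i-c_k$. By (\ref{eq:inY}), the curve $C_y$ lies in $\Theta$. It passes through $a-c_i=c_k+y$ with tangent line $T_{C,c_k}$. Hence $T_{C,c_k}\subseteq T_{\Theta,a-c_i}$, which means
\[
P_i\circ P_k=0.
\]
It follows that $P:=P_1+\dots+P_d$ is a projector of trace $d$, with $P_1\circ P=P_1$.

By (\ref{eq:phi}), $P$ is the differential of $\psi\circ\varphi$. This morphism is a translate of a homomorphism, so $P$ does not depend on $a$. The kernel of $P$ lies in $\ker(P_1)=T_{\Theta,a-c_1(a)}$ for all $a\in B$, and the points $a-c_1(a)$ fill an analytically open subset of $\Theta$. Since the Gauss map is dominant, $\ker(P)=0$. Therefore $P=\id$ and $d=g$, which proves step 1.

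We conclude that there is a point $\kappa\in A$ with
\begin{equation}\label{eq:jacobi}
a=c_1(a)+\dots+c_g(a)+\kappa\qquad\text{for all }a\in B.
\end{equation}
In particular, $(c_1,\dots,c_g):B\to N^g$ is an immersion of $g$-dimensional manifolds. Its image is thus analytically open, hence Zariski dense.

\textbf{Step 2.} The homomorphism $\psi$ is an isomorphism, and $C$ is smooth.

By (\ref{eq:phi}) and the density just noted, $\varphi(B)$ is Zariski dense in $W_g(N)$. It is also Zariski dense in $\varphi(A)$, so $\varphi(A)=W_g(N)$. Thus $\varphi(A)$ is a translate of an abelian subvariety and contains $W_1(N)$. As $W_1(N)$ contains $0$ and generates $J(N)$, the map $\varphi$ is surjective. Since $\psi\circ\varphi$ is bijective by step 1, $\psi$ is bijective, hence an isomorphism. In particular, $N$ has genus $g$ and $\nu=\psi\circ\AJ$ is an embedding. This proves step 2.

\textbf{Step 3.} The identification of $Y$ and $\Theta$.

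We identify $N$ with $C$ via $\nu$, and $J(C)$ with $A$ via $\psi$, so that $C=W_1(C)$. By (\ref{eq:inY}) and (\ref{eq:jacobi}),
\[
c_3+\dots+c_g+\kappa=a-c_1-c_2\in Y
\]
for all $a\in B$. By density, $W_{g-2}(C)_\kappa\subseteq Y$. Both sides are irreducible of dimension $g-2$, and so
\[
Y=W_{g-2}(C)_\kappa\qquad\text{and}\qquad\Theta=C+Y=W_{g-1}(C)_\kappa.
\]
By Riemann's Theorem, $\psi$ is therefore an isomorphism of ppavs, and Theorem \ref{thm:main} is proved.
\end{proof}

\begin{remark}
At no point did we need to know in advance that $\Theta$ is normal, that $C$ generates $A$, or that $Y$ is non-degenerate. Hyperelliptic curves and the case $g=2$ need no separate treatment.
\end{remark}

\end{document}
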